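\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\calA{\mathcal{A}}
\newcommand\calE{\mathcal{E}}
\newcommand\calO{\mathcal{O}}
\newcommand\frakm{\mathfrak{m}}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Res}{Res}

\title{The differential transcendence of anisotropic percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation on the square lattice, with horizontal bonds closed with probability $x$ and vertical bonds closed with probability $y$. We prove that the percolation probability satisfies no algebraic partial differential equation, so in particular it is not D-finite. The same holds for the number of clusters per vertex, the moments of the size of a finite cluster, and the directed percolation probability. The two percolation probabilities and the number of clusters also satisfy no algebraic ordinary differential equation along the line $y=cx$, for any rational $c\ne 0,\pm1$. The isotropic case $c=1$ remains open. The proofs rest on product formulas for the first pole that the coefficients of the expansion in $y$ have at each root of unity.
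\end{abstract}

\section{Introduction}

Several basic quantities in percolation are easy to define and have never been computed. What is the probability that the origin lies in an infinite cluster? How many clusters are there per vertex? What happens if paths may only go up or to the right? The model dates from 1957 \cite{BH}. On the square lattice we know the critical curve \cite{SE,Kesten} and the number of clusters on that curve \cite{TL}, but no formula is known for either percolation probability. The directed problem is a standard unsolved model of nonequilibrium physics \cite{Hinrichsen}, for which long series have been computed and analyzed \cite{BG,JG}.

One can ask whether such formulas exist. Most solutions of lattice models are \emph{D-finite}, meaning that they satisfy a linear differential equation with polynomial coefficients in each variable, and many others satisfy nonlinear equations. We will show that the percolation functions satisfy no equation of either kind.

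Declare each horizontal bond of $\ZZ^2$ closed with probability $x$ and each vertical bond closed with probability $y$, independently. Let $C$ be the set of vertices that can be reached from the origin along open bonds, and let $\vec C$ be the set that can be reached using only steps up and to the right. Define
\[M_j(x,y)=\EE\big[\,|C|^j;\ |C|<\infty\,\big]\quad(j=-1,0,1,\ldots),\qquad D(x,y)=\PP\big(|\vec C|<\infty\big).\]
Then $M_{-1}$ is the number of clusters per vertex, $1-M_0$ is the percolation probability, $M_1$ is the truncated mean cluster size, and $1-D$ is the directed percolation probability. Summing over the possible finite clusters expresses each of these as a series in $\ZZ[[x,y]]$, which we write as $\sum_n H_n(x)y^n$.

Two examples show what to look for in the coefficients $H_n$.

\begin{example}\label{ex:ising}
The counterpart of the percolation probability in the Ising model is the spontaneous magnetization. In the corresponding variables it is \cite{Chang}
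\[\left(1-\frac{16x^2y^2}{(1-x^2)^2(1-y^2)^2}\right)^{1/8}.\]
Every coefficient of $y^n$ is a rational function of $x$, and the only poles that ever occur are $\pm1$.
\end{example}

\begin{example}\label{ex:kappa}
For $M_{-1}$, only clusters in a single column contribute to $H_2=x^2/(1-x^2)$. Clusters in two columns first contribute to
\[H_4=\frac{x^6}{(1-x^2)^3}+\left(\frac{1+x^2}{1-x^2}\right)^2\left(\frac{x^2}{1-x^2}-\frac{x^3}{1-x^3}\right),\]
and they bring new poles at the primitive cube roots of unity.
\end{example}

Guttmann and Enting \cite{GE,Guttmann} proposed that an unending supply of new poles is the mark of an unsolvable model. Bousquet-M\'elou and Rechnitzer \cite{BR} showed that a series is not D-finite if these poles have infinitely many accumulation points. The difficulty in applying this is to show that the poles do not cancel. Rechnitzer did so for self-avoiding polygons \cite{R2} and directed bond animals \cite{R3}. More recently, differential transcendence has been proved for the three-dimensional Ising model \cite{LLQS} and for the Ising model in a nonzero field \cite{LT}. We know of no earlier proof that any of the series $M_j$ or $D$ fails to be D-finite.

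\begin{definition}
A series or function in one or several variables is \emph{differentially transcendental} if it and all of its partial derivatives are algebraically independent over the rational functions with complex coefficients.
\end{definition}

\begin{theorem}\label{thm:main}
\
\begin{enumerate}
\item[(a)] The series $D(x,y)$ and all of the series $M_j(x,y)$ are differentially transcendental.
\item[(b)] Let $F$ be $M_{-1}$, $M_0$, or $D$. If $c$ is a rational number other than $0,\pm1$, or a transcendental number, then $F(t,ct)$ is differentially transcendental.
\end{enumerate}
\end{theorem}

For instance, if vertical bonds are twice as likely to be closed as horizontal ones, then the percolation probability is a function of one variable that satisfies no algebraic differential equation. Part (b) does not cover the isotropic case $c=1$, and we have not been able to settle that case.

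The following definition makes the notion of a new pole precise. Let
\[R_k=\ZZ\left[x,\frac1{1-x},\frac1{1-x^2},\ldots,\frac1{1-x^k}\right]\subseteq\ZZ[[x]]\qquad\text{and}\qquad R=\bigcup_kR_k.\]

\begin{definition}\label{def:enter}
Let $F=\sum_nH_n(x)y^n$ with every $H_n\in R$, and let $k\ge2$. We say that $k$ \emph{enters} $F$ at \emph{index} $N$ with \emph{order} $m\ge1$ if $H_n\in R_{k-1}$ for $n<N$, $H_N\in R_k$, and $H_N$ has a pole of order exactly $m$ at each primitive $k$th root of unity $\zeta$. The \emph{leading coefficient} is
\[\lambda(\zeta)=\lim_{x\to\zeta}(1-x^k)^mH_N(x).\]
\end{definition}

\begin{theorem}\label{thm:poles}
All coefficients $H_n$ of $M_j$ and of $D$ lie in $R$. Let $k\ge2$.
\begin{enumerate}
\item[(a)] The number $k$ enters $M_j$ at index $2k-2$ with order $j+2$, and
\[\lambda(\zeta)=(-1)^k\,(j+1)!\,(k-1)^{j+1}\,\frac{(1-\zeta)^{2k}}{k^4}.\]
\item[(b)] The number $k$ enters $D$ at index $3k-2$ with order $1$, and
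\[\lambda(\zeta)=(-1)^{k-1}\,\frac{(1-\zeta)^{2k-2}}{k^5}.\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:units}
Since $\prod_{i=1}^{k-1}(1-\zeta^i)=k$, the algebraic integer $1-\zeta$ divides $k$. The fractions in Theorem~\ref{thm:poles} are therefore $p$-adic units for every prime $p\nmid k$. Theorem~\ref{thm:main}(a) only needs them to be nonzero, but part (b) uses this stronger property.
\end{remark}

In Section~\ref{sect:alg}, we prove two general criteria that turn new poles into differential transcendence, one in two variables and one along a line.

In Section~\ref{sect:transfer}, we give a lemma for following a single pole while a cluster is built one column at a time.

In Section~\ref{sect:bond}, we use this lemma to prove Theorem~\ref{thm:poles}(a). In Section~\ref{sect:directed}, we prove Theorem~\ref{thm:poles}(b), where we must first show that many apparent poles cancel.

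In Section~\ref{sect:main}, we deduce Theorem~\ref{thm:main} and pass from the series to the real functions that they represent. Section~\ref{sect:future} lists some open questions.

\section{The algebra of new poles}\label{sect:alg}

Both criteria begin by linearizing a hypothetical equation, a classical device going back to Hurwitz (see \cite{Mahler}). Suppose that a series $F$ with rational coefficients satisfies $P(F)=0$, where $P$ is a nonzero polynomial in the variables and in finitely many derivatives of $F$, including $F$ itself. This is a linear dependence among series with rational coefficients, so we may take $P$ to have integer coefficients. If we choose $P$ of least total degree in the derivatives, then at least one partial derivative of $P$ with respect to them does not vanish at $F$. That is, the linearization of $P$ at $F$ is a nonzero linear differential operator.

\begin{proposition}\label{prop:pde}
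If infinitely many $k$ enter $F$, then $F(x,y)$ is differentially transcendental, and so is $F(t,ct)$ for every transcendental $c$.
\end{proposition}

\begin{proof}
Suppose not. After multiplying by a power of $y$, we can write an equation for $F$ in terms of the operators $\partial_x^i(y\partial_y)^j$. Choose $P$ as above, with linearization
\[L=\sum_{i,j}S_{ij}\,\partial_x^i(y\partial_y)^j,\qquad S_{ij}\in\QQ(x)[[y]].\]
Let $y^v$ be the lowest power of $y$ in any $S_{ij}$, and let $s_{ij}(x)=[y^v]S_{ij}$. Let $I$ be the largest $i$ for which some $s_{ij}$ is nonzero.

Let $k$ enter at index $N$ with order $m$. Each $H_n$ has finitely many poles, so $N\to\infty$ as $k\to\infty$, and we may assume that $N>v$. Put $G=\sum_{n<N}H_ny^n$. Taylor's formula gives $P(G)=-L(F-G)+O(y^{2N})$, and so
\begin{equation}\label{eq:linearized}
\sum_{i\le I}\Big(\sum_js_{ij}(x)N^j\Big)H_N^{(i)}(x)=-[y^{N+v}]P(G).
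\end{equation}
The right side lies in $R_{k-1}$, so it is regular at a primitive $k$th root of unity $\zeta$.

For large $k$, all of the $s_{ij}$ are regular at $\zeta$. Furthermore, $\sum_js_{Ij}(x)N^j$ is a nonzero element of $\QQ(x)$ whose numerator has bounded degree. The degree of $\zeta$ over $\QQ$ tends to infinity, so this function does not vanish at $\zeta$. The left side of (\ref{eq:linearized}) then has a pole of order $m+I$ at $\zeta$, a contradiction.

For the last statement we use the usual specialization argument (compare \cite{LLQS}). An equation for $F(t,ct)$ can be written in terms of $t\,d/dt$, with coefficients in $\QQ[c,t]$. Since $c$ is transcendental, it remains true when $c$ is an indeterminate. Substituting $t=x$ and $c=y/x$ turns $t\,d/dt$ into $x\partial_x+y\partial_y$ and gives a nontrivial equation for $F(x,y)$.
\end{proof}

When $c$ is rational, there is no longer a variable $y$ to separate the $H_n$. We let a prime $p$ dividing $c$ play that role. We cannot simply compare orders of poles modulo $p$, because derivatives of order at least $p$ vanish. Instead we show that each new pole imposes a congruence on the image of the adjoint operator, and that there are too many of these congruences.

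Let $\calO$ be the valuation ring of $\overline{\QQ}_p$, let $\frakm$ be its maximal ideal, and normalize the valuation by $v_p(p)=1$.

\begin{proposition}\label{prop:line}
Let $c\ne0$ be rational and let $p$ be a prime with $v_p(c)\ge1$. Fix $m\ge1$ and $\varepsilon\in\{1,p\}$. Suppose that infinitely many primes $k$ enter $F$ with order $m$, at an index $N=N(k)$ such that
\begin{enumerate}
\item[(i)] $H_N$ and $H_{N+1}$ lie in $R_{k-1}+\varepsilon R$, and
\item[(ii)] $\lambda(\zeta)/\varepsilon$ is a unit of $\calO$ for every primitive $k$th root of unity $\zeta\in\calO$.
\end{enumerate}
Then $f(t)=F(t,ct)$ is differentially transcendental.
\end{proposition}

\begin{proof}
In this proof the variable in $R$ is $t$. We have $f=\sum_nc^nf_n$ with $f_n=t^nH_n(t)\in R$. Suppose that $P(f)=0$, with $P$ chosen as above. Its linearization $L=\sum_is_i\partial^i$ is nonzero, and the $s_i$ are series with $p$-integral rational coefficients.

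\emph{Step 1: the adjoint.} Let $L^*\phi=\sum_i(-\partial)^i(s_i\phi)$. There are an integer $e$ and a nonzero polynomial $Q$ with rational coefficients such that
\[L^*t^i=Q(i)\,t^{i+e}+\text{higher powers of }t\qquad(i\ge0).\]
Fix $i_0\ge|e|$ such that $Q(i)\ne0$ for $i\ge i_0$. There is a constant $C_0$ with
\begin{equation}\label{eq:Qbound}
\sum_{i_0\le i<J}v_p\big(Q(i)\big)\le C_0J\qquad\text{for all }J\ge1.
\end{equation}
Indeed, each term is $O(\log J)$. For each root $\alpha$ of $Q$ and each integer $u\ge0$, at most $J/p^u+1$ of these $i$ have $v_p(i-\alpha)\ge u$. Summing over $\alpha$ and over $u=O(\log J)$ gives (\ref{eq:Qbound}).

Now fix an integer $r>C_0m+2$. Let $L_r$ be the linearization of $P$ at $\sum_{n<r}c^nf_n$, so that $L_r\equiv L\pmod{p^r}$. Choose a product $\Delta$ of factors $1-t^j$ such that $\Delta L_r$ has polynomial coefficients, and let $\delta$ bound their degrees. The adjoint $T$ of $\Delta L_r$ sends polynomials to polynomials, raises degrees by at most $\delta$, and satisfies
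\begin{equation}\label{eq:T}
T\phi\equiv L^*(\Delta\phi)\pmod{p^r}\qquad(\phi\in\calO[t]).
\end{equation}
None of these choices depends on $k$.

\emph{Step 2: residues.} Take one of the given primes $k$, large enough that $k\ne p$ and $N\ge r$. Write $\calO R$ for the ring generated by $\calO$ and $R$. For a primitive $k$th root of unity $\zeta$ and a rational function $u$ whose poles are roots of unity, let $\rho_\zeta(u)$ be the sum of the residues of $u$ at the poles congruent to $\zeta$ modulo $\frakm$. This functional has three properties.
\begin{itemize}
\item It vanishes on derivatives.
\item It vanishes on polynomial multiples of elements of $R_{k-1}$, because $1-\zeta^j$ is a unit for $0<j<k$. For the same reason, on polynomial multiples of elements of $R_k$ it is just the residue at $\zeta$.
\item It maps $\calO R$ into $\calO$. To see this, factor a denominator as $\pm\Delta_1\Delta_2$, with both factors monic and with $\Delta_1$ containing the roots congruent to $\zeta$. Their resultant is a unit, so $u=u_1/\Delta_1+u_2/\Delta_2$ with $u_1,u_2\in\calO[t]$. Then $\rho_\zeta(u)$ is the coefficient of $t^{-1}$ in the expansion of $u_1/\Delta_1$ at infinity.
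\end{itemize}

\emph{Step 3: congruences.} Put
\[g=\sum_{n<N}c^nf_n,\qquad h=\sum_{n=N}^{N+r-1}c^{n-N}f_n,\qquad \mu_\zeta(\psi)=\frac{\rho_\zeta(h\psi)}{\varepsilon}\quad(\psi\in\calO[t]).\]
Since $N\ge r$, Taylor's formula shows that $u=p^{-r}\big(c^{-N}P(g)+L_rh\big)$ has $p$-integral Taylor coefficients. It is also a rational multiple of an element of $R$, so clearing its denominator shows that $u\in\calO R$. The function $P(g)$ is a rational multiple of an element of $R_{k-1}$. Integrating by parts, we get
\begin{equation}\label{eq:kills}
\mu_\zeta(T\phi)=\frac{\rho_\zeta(\phi\,\Delta\, L_rh)}{\varepsilon}=\frac{p^r\rho_\zeta(\phi\,\Delta\, u)}{\varepsilon}\in p^{r-1}\calO\qquad(\phi\in\calO[t]).
\end{equation}

By (i), and because $c^2/\varepsilon\in\frakm$, the functional $\mu_\zeta$ takes values in $\calO$ and
\[\mu_\zeta(\psi)\equiv\varepsilon^{-1}\Res_{t=\zeta}(f_N\psi)\pmod\frakm.\]
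Let $J=mk$. For a primitive $k$th root of unity $\xi$, the polynomial $\psi_\xi=(1-t^k)^m/(t-\xi)$ has degree less than $J$. The residue of $f_N\psi_\xi$ at $\zeta$ is $\zeta^N\lambda(\zeta)$ if $\xi=\zeta$ and is zero otherwise. By (ii), the matrix $\big(\mu_\zeta(\psi_\xi)\big)$ is invertible over $\calO$. The $k-1$ functionals $\mu_\zeta$ therefore extend to a basis for the dual of the $\calO$-module of polynomials of degree less than $J$.

\emph{Step 4: a determinant.} Form the matrix with $J$ rows whose columns list the coefficients of $t^0,\ldots,t^{J-1}$ in $L^*(\Delta t^i)$, for $i_0\le i<J-\delta-i_0$. By (\ref{eq:T}) and (\ref{eq:kills}), invertible row operations over $\calO$ make $k-1$ of its rows divisible by $p^{r-1}$. Such operations preserve the ideal of maximal minors, and a maximal minor omits only $\delta+2i_0$ rows. Thus every maximal minor has valuation at least $(r-1)(k-1-\delta-2i_0)$.

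On the other hand, since $\Delta(0)=1$, the rows indexed by the numbers $i+e$ form a triangular minor with diagonal entries $Q(i)$. By (\ref{eq:Qbound}),
\[(r-1)(k-1-\delta-2i_0)\le C_0mk.\]
This is false for large $k$, since $r-1>C_0m$.
\end{proof}

\section{An example and a transfer lemma}\label{sect:transfer}

We will build clusters column by column, as in Temperley's method \cite{Temperley}. Like Rechnitzer \cite{R2,R3}, we do not solve the resulting recurrence, and only follow one singularity through it. We begin with the kernel needed in Section~\ref{sect:bond}.

\begin{example}\label{ex:kernel}
Let $I$ and $I'$ be intervals of $t$ and $u$ vertices in adjacent columns, regarded as sets of rows. For them to be consecutive columns of a cluster, the horizontal bonds between these columns must be closed in the rows of the symmetric difference $I\triangle I'$, and at least one must be open in the rows of $I\cap I'$. Summing over relative positions gives
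\[K(t,u)=\sum x^{|I\triangle I'|}\big(1-x^{|I\cap I'|}\big).\]
At the top and at the bottom, at most one of the intervals extends past the other. Therefore
\begin{align*}
\sum_{t,u\ge1}K(t,u)a^tb^u&=\left(1+\frac{ax}{1-ax}+\frac{bx}{1-bx}\right)^2\sum_{\ell\ge1}(ab)^\ell(1-x^\ell)\\
&=\left(\frac{1-abx^2}{(1-ax)(1-bx)}\right)^2\left(\frac{ab}{1-ab}-\frac{abx}{1-abx}\right).
\end{align*}
As a function of $a$, this has poles at $1/x$, $1/b$, and $1/(bx)$. Thus $K$ sends the sequence $b^u$ to a combination of $x^t$, $tx^t$, $b^t$, and $(bx)^t$. Only the last term can raise the power of $x$ in the base, and its coefficient is
\begin{equation}\label{eq:omega1}
\omega(b)=-\left(\frac{b(1-x)}{(1-b)(1-bx)}\right)^2.
\end{equation}
If we start with $x^u$ and apply $K$ repeatedly, there is only one way to reach the highest base, so nothing can cancel it.
\end{example}

We now state this in general. Fix a primitive $k$th root of unity $\zeta$, and let $\calA\subseteq\QQ(x)$ be the ring of rational functions that are regular at $\zeta$. Let $\calE_i$ be the set of sequences
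\[\varphi(t)=\sum_{h=1}^i\pi_h(t)\,x^{ht}\quad(t\ge1),\qquad\pi_h\in\calA[t].\]
We call $\pi_i$ the \emph{top polynomial} of $\varphi\in\calE_i$. For a kernel $K$, write $(K\varphi)(t)=\sum_{u\ge1}K(t,u)\varphi(u)$.

\begin{lemma}\label{lem:transfer}
Suppose that $K(t,u)\in\ZZ[[x]]$ and
\[\widehat K(a,b):=\sum_{t,u\ge1}K(t,u)a^tb^u=\frac{U(x,a,b)}{V(x,b)\,(1-ax)^3(1-ab)(1-abx)},\]
where $U$ and $V$ are integer polynomials and $\deg_aU\le5$. Let $\omega(b)$ be the value of $(1-abx)\widehat K$ at $a=1/(bx)$.
\begin{enumerate}
\item[(a)] Let $1\le i\le k-1$, and suppose that $V(\zeta,\zeta^h)\ne0$ for $1\le h\le i$. Then $K$ maps $\calE_i$ into $\calE_{i+1}$. If $\varphi$ has top polynomial $\pi$, then the top polynomial of $K\varphi$ is $\omega(x^i)\pi$ plus terms of degree less than $\deg\pi$.
\item[(b)] If $\varphi\in\calE_k$ has top polynomial $\gamma t^r+(\text{lower terms})$, then
\[\lim_{x\to\zeta}(1-x^k)^{r+1}\sum_{t\ge1}\varphi(t)=r!\,\gamma(\zeta).\]
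\end{enumerate}
\end{lemma}

\begin{proof}
(a) By linearity, it suffices to consider $\varphi(u)=u^rx^{hu}$ with $h\le i$. The generating function $\sum_t(K\varphi)(t)a^t$ is $(b\partial_b)^r\widehat K$ evaluated at $b=x^h$. Up to a unit of $\calA$, its denominator is a product of powers of $1-ax$, $1-ax^h$, and $1-ax^{h+1}$, the first two of which coincide when $h=1$. Since $h<k$, the nonzero differences among $x$, $x^h$, and $x^{h+1}$ are units of $\calA$, as is $x$. We can therefore expand in partial fractions over $\calA$. The polynomial part is constant in $a$, so it does not affect the terms with $t\ge1$. Hence $K\varphi\in\calE_{h+1}$.

The pole at $a=x^{-h-1}$ has order at most $r+1$, and this order arises only when all $r$ derivatives fall on powers of $1-abx$. It contributes $\omega(x^h)t^rx^{(h+1)t}$, up to lower powers of $t$.

(b) The terms with $h<k$ sum to elements of $\calA$, and $(1-z)^{r+1}\sum_tt^rz^t\to r!$ as $z\to1$.
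\end{proof}

\section{Bond percolation}\label{sect:bond}

A set $S$ has $|S|$ translates containing the origin, so
\begin{equation}\label{eq:Mj}
M_j=\sum_S|S|^{j+1}\,\PP(S\text{ is a cluster}),
\end{equation}
where $S$ runs over finite connected sets up to translation. The \emph{width} of $S$ is the number of columns that it meets. Our first lemma uses a simple form of Rechnitzer's decomposition into sections \cite{R1}.

\begin{lemma}\label{lem:width}
The sets of width $w$ contribute nothing to $H_n$ if $n<2w$, and they contribute an element of $R_{w+1}$ for every $n$. This remains true if $|S|^{j+1}$ is replaced by any integer polynomial in the sizes of the columns of $S$.
\end{lemma}

\begin{proof}
Specify which vertical bonds inside $S$ are closed. The open vertical bonds then join $S$ into vertical \emph{segments}. If there are $\sigma$ segments, and $\nu$ closed vertical bonds meet $S$, then the vertical bonds have probability $y^\nu(1-y)^{|S|-\sigma}$. We have $\nu\ge\sigma+w\ge2w$, which proves the first statement and shows that only $\sigma\le n$ contributes to $H_n$.

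The horizontal bonds leaving $S$ must be closed. Two segments in adjacent columns that share $o$ rows are directly joined with probability $1-x^o$, independently of other pairs. The probability that all segments are connected is therefore a multilinear integer polynomial in the quantities $x^o$.

Cut $S$ into \emph{slabs} by horizontal lines just above and below every segment. The \emph{shape} of the configuration records the column of each segment and the slabs that it meets. There are finitely many shapes with $\sigma\le n$, and for a given shape the heights $\ell_1,\ell_2,\ldots$ of the slabs are arbitrary positive integers. The contribution of a shape to $H_n$ is thus an integer combination of sums
\[\sum_{\ell_1,\ell_2,\ldots\ge1}\pi(\ell_1,\ell_2,\ldots)\,x^{e_1\ell_1+e_2\ell_2+\cdots},\]
where $\pi$ is an integer-valued polynomial. Here $e_i$ counts certain horizontal bonds that meet $S$ in one row of slab $i$, including all that leave $S$, so $1\le e_i\le w+1$. Finally, $\pi$ is an integer combination of products of binomial coefficients $\binom{\ell_i-1}{r}$, and
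\[\sum_{\ell\ge1}\binom{\ell-1}{r}x^{e\ell}=\left(\frac{x^e}{1-x^e}\right)^{r+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(a)]
By Lemma~\ref{lem:width}, every $H_n$ lies in $R$, we have $H_n\in R_{k-1}$ for $n<2k-2$, and $H_{2k-2}\in R_k$. Moreover, only sets of width $w=k-1$ can give $H_{2k-2}$ a pole at $\zeta$. Such a set contributes to $y^{2w}$ only if each column is a single segment. With $K$ as in Example~\ref{ex:kernel}, the total contribution is
\[\sum_{t_1,\ldots,t_w\ge1}(t_1+\cdots+t_w)^{j+1}\,x^{t_1}K(t_1,t_2)\cdots K(t_{w-1},t_w)\,x^{t_w}.\]

Expand the first factor into $w^{j+1}$ monomials, and for each one sum over $t_w,\ldots,t_2$ in turn. We start in $\calE_1$ and apply Lemma~\ref{lem:transfer}(a) for $i=1,\ldots,k-2$, which is allowed since $V=(1-bx)^2$. After multiplying by $x^{t_1}$, we have an element of $\calE_k$ whose top polynomial is $\gamma t_1^{j+1}+(\text{lower terms})$, where $\gamma=\prod_{i=1}^{k-2}\omega(x^i)$. By (\ref{eq:omega1}) and the identity $\prod_{i=1}^{k-1}(1-\zeta^i)=k$,
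\[\gamma(\zeta)=(-1)^k\,\zeta^{(k-1)(k-2)}(1-\zeta)^{2k-4}\cdot\frac{(1-\zeta^{-1})^2(1-\zeta)^2}{k^4}=(-1)^k\frac{(1-\zeta)^{2k}}{k^4}.\]
The theorem now follows from Lemma~\ref{lem:transfer}(b).
\end{proof}

\section{Directed percolation}\label{sect:directed}

A \emph{block} of a finite set $A\subseteq\ZZ$ is a maximal interval in $A$, and $\bl(A)$ is the number of blocks. The rows of $\vec C$, regarded as sets of columns, form a Markov chain. A row with $k$ blocks repeats with probability $x^k+O(y)$, which suggests a pole at $x^k=1$. Such rows already occur in the coefficient of $y^{2k-1}$, but we will see that their poles cancel until $y^{3k-2}$.

\subsection{The cancellation}

Give the vertical bonds in column $i$ their own probability $y_i$ of being closed. To pass from a row $A$ to the next row $B$, we first delete the set $Z\subseteq A$ of vertices whose upward bonds are closed, and then spread to the right along open bonds. This step has probability
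\begin{equation}\label{eq:step}
x^{\bl(B)}\,(1-x)^{|B|-|A\setminus Z|}\,\prod_{i\in Z}y_i\prod_{i\in A\setminus Z}(1-y_i),
\end{equation}
provided that $B\supseteq A\setminus Z$ and every block of $B$ begins with an element of $A\setminus Z$. Each deletion creates at most one block and spreading creates none, so
\begin{equation}\label{eq:blocks}
\bl(B)\le\bl(A)+|Z|.
\end{equation}

Let $q(A)$ be the total probability of all sequences of steps from $A$ that end on first reaching the empty set. Then
\begin{equation}\label{eq:D}
D=\sum_{i\ge0}x(1-x)^i\,q(\{0,\ldots,i\}),
\end{equation}
with every $y_i$ set equal to $y$. Let $q_\alpha(A)\in\ZZ[[x]]$ be the coefficient of $\prod_iy_i^{\alpha_i}$ in $q(A)$, and let $|\alpha|=\sum_i\alpha_i$. In any sequence contributing to $q_\alpha(A)$, the columns that are ever occupied are exactly those with $\alpha_i>0$.

We have two ways to simplify $q_\alpha(A)$ for nonempty $A$.
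\begin{enumerate}
\item[(R1)] By (\ref{eq:step}), $(1-x^{\bl(A)})q_\alpha(A)$ is a finite $\ZZ[x]$-combination of terms $q_\beta(B)$, each having either $|\beta|<|\alpha|$, or $\beta=\alpha$ and $|A|<|B|\le|\alpha|$. By (\ref{eq:blocks}), each of them satisfies $|\beta|+\bl(B)\le|\alpha|+\bl(A)$.
\item[(R2)] Suppose that $\alpha_i=0$ for some $i$ with $\min A\le i\le\max A$. If $i\in A$, then $q_\alpha(A)=0$. Otherwise column $i$ is never occupied, and the weights (\ref{eq:step}) factor over its two sides. Hence $q_\alpha(A)=q_{\alpha'}(A')\,q_{\alpha''}(A'')$, where the primes denote the parts to the left and right of $i$.
\end{enumerate}

Let $B_k=\{0,2,\ldots,2k-2\}$, and let $\beta_k$ be the indicator vector of $\{0,1,\ldots,2k-2\}$.

\begin{lemma}\label{lem:cancel}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] If $|\alpha|+\bl(A)<3k-1$, then $q_\alpha(A)\in R_{k-1}$.
\item[(b)] If $|\alpha|+\bl(A)=3k-1$ and $\bl(A)\ge k$, then $q_\alpha(A)\in R_{k-1}$ unless $(\alpha,A)$ is a translate of $(\beta_k,B_k)$.
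\end{enumerate}
\end{lemma}

\begin{proof}
(a) We induct on $|\alpha|$, and for fixed $\alpha$ downward on $|A|$. The cases $A=\emptyset$ and $|A|>|\alpha|$ are trivial. If $\bl(A)<k$, use (R1). If $\bl(A)\ge k$, then there are at least $2k-1$ columns from $\min A$ to $\max A$, while $|\alpha|<2k-1$. Thus (R2) applies, and either the product is zero or both factors are covered by induction.

(b) If (R2) applies, then either $q_\alpha(A)=0$ or both factors are covered by (a). Otherwise
\[2k-1\ge|\alpha|\ge\max A-\min A+1\ge2\bl(A)-1\ge2k-1,\]
and equality throughout gives a translate of $(\beta_k,B_k)$.
\end{proof}

\subsection{The surviving pole}

We next evaluate the one exceptional coefficient. Let $\zeta$ be a primitive $k$th root of unity.

\begin{lemma}\label{lem:top}
We have $\displaystyle\lim_{x\to\zeta}(1-x^k)\,q_{\beta_k}(B_k)=\frac{(1-\zeta)^{k-1}}{k^3}$.
\end{lemma}

\begin{proof}
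Call the starting row $0$. Each column has just one factor $y_i$, so it is occupied during a single interval $I_i$ of rows. For even $i$ this is $[0,t)$ with $t\ge1$. For odd $i$ it is $[s,s+\ell)$ with $s,\ell\ge1$ and $s\in I_{i-1}$. By (\ref{eq:step}), each odd column has a factor $1-x$, and each block in each row after row $0$ has a factor $x$. Including row $0$, the number of blocks is $\sum_i|I_i\setminus I_{i+1}|$.

Suppose that the neighbors of an odd column are occupied during $[0,t)$ on the left and $[0,u)$ on the right. Summing over that column gives
\[K(t,u)=(1-x)\sum_{s=1}^{t-1}\sum_{\ell\ge1}x^{\,s+(t-s-\ell)_++(s+\ell-\max(s,u))_+},\]
where $z_+=\max(z,0)$. Therefore, with $\varphi(u)=x^u$,
\begin{equation}\label{eq:qK}
x^k\,q_{\beta_k}(B_k)=\sum_{t\ge1}(K^{k-1}\varphi)(t).
\end{equation}

For fixed $s$ and $\ell$, summing geometric series gives
\begin{align*}
\sum_{t>s}a^tx^{(t-s-\ell)_+}&=\frac{a^{s+1}}{1-a}\left(1-\frac{(1-x)a^\ell}{1-ax}\right),\\
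\sum_{u\ge1}b^ux^{(s+\ell-\max(s,u))_+}&=\frac{b}{1-b}\left(x^\ell+(1-x)\,b^s\,\frac{x^\ell-b^\ell}{x-b}\right).
\end{align*}
Multiplying their product by $(1-x)x^s$ and summing over $s,\ell\ge1$, we find
\begin{multline*}
\widehat K(a,b)=\frac{a^2bx^2(1-ax^2)}{(1-b)(1-ax)^3}\\
+\frac{a^2b^2x(1-x)}{(1-a)(1-b)(1-abx)}\left[\frac1{1-b}-\frac{a(1-x)^2}{(1-ax)^2(1-ab)}\right].
\end{multline*}
The bracket vanishes at $a=1$, and $\widehat K$ is bounded as $a\to\infty$. Thus Lemma~\ref{lem:transfer} applies with $V=(1-b)^2$. At $a=1/(bx)$ the bracket equals $(1-bx)/(1-b)^2$, so
\[\omega(b)=-\frac{b(1-x)}{(1-b)^3}.\]
By (\ref{eq:qK}) and Lemma~\ref{lem:transfer}, the limit is $\prod_{i=1}^{k-1}\omega(\zeta^i)$. This has the stated value because $\prod_{i=1}^{k-1}(-\zeta^i)=1$ and $\prod_{i=1}^{k-1}(1-\zeta^i)=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(b)]
By (\ref{eq:D}), $H_n$ is a finite $\ZZ[x]$-combination of terms $q_\alpha(A)$ with $|\alpha|+\bl(A)=n+1$. Repeated use of (R1) shows that $H_n\in R$. Lemma~\ref{lem:cancel}(a) gives $H_n\in R_{k-1}$ for $n<3k-2$, and applying it to $k+1$ gives $H_{3k-2}\in R_k$.

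Now let $n=3k-2$, and apply (R1) for as long as the row is nonempty and has fewer than $k$ blocks. This only introduces coefficients in $R_{k-1}$. By Lemma~\ref{lem:cancel}, the terms that remain lie in $R_{k-1}$, except for translates of $q_{\beta_k}(B_k)$.

To reach one of these, we must go from one block to $k$ blocks using only $k-1$ factors $y_i$. Equality must then hold in (\ref{eq:blocks}) at every step, and none of the factors can come from a term $1-y_i$. In other words, each deletion splits a block, and the resulting gap is never filled. In particular column $0$ is never deleted, so the row that we reach is $B_k$ itself. Thus
\begin{equation}\label{eq:split}
H_{3k-2}-W\,q_{\beta_k}(B_k)\in R_{k-1},
\end{equation}
where $W\in R_{k-1}$ is the total weight of these sequences up to their first visit to $B_k$.

It is easier to count sequences that end at any visit to $B_k$, omitting the factor $x^k$ of the last row. Their total weight is $W'=Wx^{-k}/(1-x^k)$. Suppose that column $i$ is first occupied $v_i$ rows before the last row, so that $v_0\ge v_1\ge\cdots\ge v_{2k-2}\ge0$. Column $2j-1$ must still be occupied when column $2j$ is first reached. It therefore becomes a gap $u_j$ rows before the last row, for some $0\le u_j<v_{2j}$. The rows before the last one contain $v_0+\sum_ju_j$ blocks in all, and each of the $2k-2$ new columns has a factor $1-x$. Summing over the $u_j$ gives
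\[W'=(1-x)^{k-1}\sum_{v_0\ge\cdots\ge v_{2k-2}\ge0}x^{v_0}\prod_{j=1}^{k-1}\big(1-x^{v_{2j}}\big).\]
Expand the product and sum over the differences $v_i-v_{i+1}$ and over $v_{2k-2}$. Every term lies in $R_{k-1}$ except the one that takes $-x^{v_{2j}}$ from all of the factors, and that term is
\[\frac{(x-1)^{k-1}}{(1-x^k)\prod_{j=1}^{k-1}(1-x^j)^2}.\]
Hence $W(\zeta)=(\zeta-1)^{k-1}/k^2$. Combining this with (\ref{eq:split}) and Lemma~\ref{lem:top} completes the proof.
\end{proof}

\section{From poles to transcendence}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) and the transcendental case of part (b) follow from Theorem~\ref{thm:poles} and Proposition~\ref{prop:pde}.

Let $c\ne0,\pm1$ be rational. Reflection in the diagonal gives $F(x,y)=F(y,x)$, so after rescaling $t$ we may replace $c$ by $1/c$. We may therefore assume that $v_p(c)\ge1$ for some prime $p$. We check the hypotheses of Proposition~\ref{prop:line}, noting that (i) is automatic when $\varepsilon=1$.

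For $M_{-1}$ and $D$, take $\varepsilon=1$ and any prime $k\ne p$. Then (ii) holds by Remark~\ref{rem:units}.

For $M_0$, the leading coefficient is $k-1$ times a unit. If $p$ is odd, take $\varepsilon=1$ and the primes $k\not\equiv0,1\pmod p$. If $p=2$, take $\varepsilon=2$ and the primes $k\equiv3\pmod4$, so that (ii) again holds. It remains to check (i) in this case. Only sets of width at most $k-1$ contribute to $H_{2k-2}$ and $H_{2k-1}$, and those of smaller width contribute elements of $R_{k-1}$. The width $k-1$ is even, so by left-right symmetry we may replace $|S|$ in (\ref{eq:Mj}) by twice the number of vertices in the left half of the columns. By Lemma~\ref{lem:width}, these sets contribute an element of $2R$.
\end{proof}

So far we have worked with formal series. The usual contour estimate transfers the results to the real functions.

\begin{proposition}\label{prop:smooth}
The functions $M_j$ and $D$ are infinitely differentiable on $[0,1/16]^2$, and their Taylor series at $(0,0)$ are the series studied above. Consequently, Theorem~\ref{thm:main}(a) holds for these functions on $(0,\eta)^2$ for every $0<\eta\le1/16$. For $c>0$, Theorem~\ref{thm:main}(b) holds on every sufficiently short interval $(0,\eta)$.
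\end{proposition}

\begin{proof}
Split each function according to the largest $\ell^\infty$-norm $n$ of a vertex of the cluster. The $n$th piece is the expectation of a variable that depends on $O(n^2)$ bonds and is bounded by a polynomial in $n$. On this event, the outer boundary of the cluster is a dual circuit around the origin, of some length $\ell\ge n$. Half of its edges face up or to the right, and in both models these cross closed bonds. There are at most $\ell\,3^\ell$ such circuits.

A partial derivative of order $r$ of the $n$th piece is a signed sum of $O(n^{2r})$ expectations, each with the states of $r$ bonds prescribed. On $[0,1/16]^2$ it is therefore bounded by a polynomial in $n$ times
\[\sum_{\ell\ge n}\ell\,3^\ell\,16^{\,r-\ell/2}.\]
This is summable in $n$, so we may differentiate term by term. Finally, a polynomial relation among the derivatives extends to $(0,0)$ by continuity, as do all derivatives of that relation. It therefore holds for the Taylor series.
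\end{proof}

\begin{remark}
Planar duality \cite{SE} gives $M_{-1}(x,y)-M_{-1}(1-y,1-x)=x+y-1$. The number of clusters per vertex is therefore also differentially transcendental near $(1,1)$, in the subcritical phase.
\end{remark}

\begin{remark}
Guttmann and Enting \cite{GE} associate unsolvability with a natural boundary, and Theorem~\ref{thm:poles} gives one in the following sense. If $|\xi|=1$, then none of our series $\sum_nH_n(x)y^n$ is the expansion of a function meromorphic near $(\xi,0)$. Indeed, for a quotient $G_1/G_2$ of analytic functions, the poles of all of the $H_n$ near $\xi$ would be zeros of the first nonzero coefficient in the expansion of $G_2$ in $y$. Those zeros are isolated, while the roots of unity are dense in the circle.
\end{remark}

\section{Future Directions}\label{sect:future}

The most important case that we leave open is the one usually studied.

\begin{question}
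Are $M_0(t,t)$ and $D(t,t)$ differentially transcendental? Can one at least show that they are not D-finite?
\end{question}

Theorem~\ref{thm:main} rules out obtaining these functions by specializing a two-variable solution of the kind in Example~\ref{ex:ising}, and it applies to rational slopes arbitrarily close to $1$. However, Proposition~\ref{prop:line} needs a prime at which $c$ is not a unit, so the slope $1$ seems to require a different idea.

We have also located only the first pole at each root of unity. It would be good to know the exact denominator of every $H_n$, a question that Rechnitzer raised for directed bond animals \cite{R3}.

Finally, the two criteria of Section~\ref{sect:alg} use nothing about percolation. The subcritical mean cluster size is a natural next candidate, in both the ordinary and the directed model. There one would need an analogue of Lemma~\ref{lem:cancel} that identifies the smallest configurations whose poles survive.

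\end{document}
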